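\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\begin{document}

\title{Phase-locking two qudits with asymptotically maximal entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I ask how much entanglement can be generated when a $d$-level oscillator gets phase-locked to a uniformly superposed $d$-level stimulus. If the dynamics quantizes a deterministic rule with coupling $K$, a classical oscillator yields at most $6K$ ebits, whatever the rule, the quantization and the dimension. Next, I construct a coherent dynamics, with bounded coupling and a two-qubit ancilla, that yields $\log d-o(1)$ ebits from every state of the oscillator. This is optimal up to the vanishing term. A variant locks throughout a range of $b$ detunings and yields $\log(d/b)-o(1)$ ebits.
\end{abstract}

\maketitle

\section*{Introduction}

An oscillator that locks to a stimulus forgets its own phase and acquires a copy of another one \cite{Pikovsky}. In the quantum regime \cite{Review} the copied phase may be in a superposition, so locking may produce entanglement \cite{Lee,Roulet}. Kurzy\'nski \cite{Kurzynski} quantized a discrete locking rule for two $d$-level systems and proved that almost every pure product state becomes entangled. He also asked what other locking transformations can offer. Later studies classified the two-qubit locking mechanisms with normal Lindblad operators \cite{Sterba}, related synchronization to asymptotic entanglement in qubit chains \cite{Cakmak}, and gave unitary realizations of synchronizing automata \cite{Stempin}.

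Here I address a quantitative question: {\it How much entanglement can weak phase-locking generate, if the state of the oscillator is unknown?} I impose three conditions: (1) the same channel acts at every step; (2) the phase of the stimulus is not disturbed; (3) the coupling moves the oscillator by at most $K$ positions per step, where $K$ may be much smaller than $d$.

The ideal outcome is a coherent copy of the stimulus, which converts all of its coherence into entanglement \cite{Streltsov}. The task is therefore a form of dissipative encoding \cite{Dengis,Baggio}. Resetting the oscillator and then copying the phase is a valid encoder \cite{Baggio}, but it is not weak, and a second application destroys the entanglement made by the first.

For a uniformly superposed stimulus, the channel of \cite{Kurzynski} gives no entanglement from a classical oscillator and about $0.61$ ebit from a random one. I will show that replacing it by any other quantized deterministic rule leaves the worst case below $6K$ ebits. The main result is that a coherent channel obeying (1)--(3), with $K$ independent of $d$, gives $\log d-o(1)$ ebits in the worst case. To my knowledge, no earlier weak locking mechanism guarantees an amount that grows with $d$.

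Below, $\log$ is binary, $H$ and $S$ are the Shannon and von Neumann entropies, and all constants in $O(\cdot)$ are absolute.

\section*{Discrete synchronization model}

Let me recall the model of \cite{Kurzynski}. The phases of the stimulus and the oscillator are $\theta,\varphi\in\mathbb Z_d$, and one step is
\begin{equation}
\theta\to\theta+\Omega,\qquad \varphi\to\varphi+\omega+G(\theta-\varphi).
\end{equation}
The response obeys $|G|\le K<d/2$, and $\Gamma=\Omega-\omega$ is the detuning. The modulus of a residue means its distance to zero. I allow any {\it locking rule}, i.e., any $G$ for which $\Delta=\theta-\varphi$ always ends at one fixed point $\Delta^*$. This requires $|\Gamma|\le K$ and $K\geq1$.

The coordinate $x=\varphi-\theta+\Delta^*$ evolves under a map $f$ with $f(0)=0$ and $|f(x)-x+\Gamma|\le K$. Let $\tau(x)$ be the number of steps needed to reach $0$, and let $L_j=\{x:\tau(x)=j\}$. The relevant quantity will be
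\begin{equation}
\mathcal E(f)=\frac1d\sum_j|L_j|\log|L_j|,
\end{equation}
the uncertainty of a random initial phase once its locking time is known.

The rule of \cite{Kurzynski} has $\Gamma\ne0$, with $G(\Delta)=\Delta$ for $|\Delta|\le K$ and $G=0$ otherwise. Then $|L_0|=1$ and $|L_1|=2K$. Outside this window the rule is a translation by $\Gamma$, so $|L_j|\le|\Gamma|$ for $j\ge2$. Hence
\begin{equation}\label{original}
\mathcal E(f)\le\log|\Gamma|+\frac{2K}{d}\log 2K .
\end{equation}

{\it Lemma 1. Every locking rule obeys $\mathcal E(f)\le6K$.}

The $L_j$ are the levels of a tree of bounded bandwidth. The largest level of such a tree is at most polylogarithmic in $d$, but it can be unbounded \cite{Eppstein}. The lemma says that the average is bounded.

To prove it, view $\mathbb Z_d$ as a tree with root $0$, in which $f(x)$ is the parent of $x\neq0$. The allowed displacements form an interval of $2K+1$ integers that contains zero. Therefore
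\begin{equation}\label{cone}
\#\{\text{descendants of $v$ within $t$ levels}\}\le2Kt+1,
\end{equation}
where $v$ itself is counted.

Join each non-leaf vertex to one child with the tallest subtree. This is the standard decomposition into long paths \cite{Bender}. For a path $P$ with $\ell_P$ vertices, let $T_P$ be the subtree rooted at its top vertex. The depths that occur in $T_P$ are those that occur on $P$, and they form an interval $I_P$. By (\ref{cone}), $|T_P|\le2K\ell_P$. Call $P'$ a branch of $P$ if the parent of its top vertex lies on $P$. Order the branches of each path by non-increasing length.

Given $j$, encode $x\in L_j$ as follows. Start with the path $P$ that contains the root, and go in order through its branches $P'$ with $j\in I_{P'}$. If $x\notin T_{P'}$, write $0$ and continue. If $x\in T_{P'}$, write $1$ and restart with $P'$ in place of $P$. If the list runs out, stop, since $x$ is then the only vertex of $P$ at depth $j$. This is a prefix-free code on $L_j$, so its mean length is at least $\log|L_j|$. It remains to count the symbols in all $d$ words.

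The number of ones is at most $\sum_P|T_P|\le2Kd$. To count zeros, fix a branch $P'$ of $P$ with $I_{P'}=[a,a+\ell-1]$. A vertex $x$ that writes $0$ at $P'$ has its depth in $I_{P'}$. It lies either on $P$ or in the subtree of a later branch. Such a branch has length at most $\ell$, so it is attached to $P$ at depth at least $a-\ell$. All these vertices thus descend, within $2\ell-1$ levels, from the highest vertex of $P$ whose depth is at least $a-\ell$. By (\ref{cone}) there are at most $4K\ell$ of them. Summing over $P'$ gives at most $4Kd$ zeros, and the lemma follows.

\section*{Quantum synchronization model}

Let $|\theta;x\rangle=|\theta\rangle\otimes|\theta-\Delta^*+x\rangle$. I write $A\boxtimes B$ for the product with respect to the labels $\theta$ and $x$. Entanglement always refers to the physical split into stimulus and oscillator. Define $U|\theta\rangle=|\theta+\Omega\rangle$ and $Z|j\rangle=e^{2\pi ij/d}|j\rangle$. The {\it locked subspace} is spanned by the vectors $|\theta;0\rangle$.

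A {\it phase-locking channel} $\Phi$ with coupling $K$ is defined by two properties. First, its Kraus operators map $|\theta;x\rangle$ into the span of the $|\theta+\Omega;x'\rangle$ with $|x'-x+\Gamma|\le K$. Second, the locked subspace is invariant, and its population tends to one for every initial state. If $\Phi$ maps each basis state $|\theta;x\rangle$ to $|\theta+\Omega;f(x)\rangle$, I call it a {\it quantization} of $f$ (compare the coherifications of \cite{Korzekwa}).

An {\it asymptotic state} is a limit point of $\Phi^t(\rho_0)$. It lies in the locked subspace, hence it is maximally correlated. If $q$ is the phase distribution of the stimulus, the distillable entanglement and the entanglement of formation of such a state $\rho$ obey \cite{Rains,Devetak}
\begin{equation}\label{ED}
H(q)-S(\rho)=E_D(\rho)\le E_F(\rho)\le H(q).
\end{equation}
The dynamics only shifts $q$. For a stimulus $|\alpha\rangle=\sum_\theta\alpha_\theta|\theta\rangle$, the upper bound is reached by the target
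\begin{equation}
|\Lambda_t\rangle=\sum_\theta\alpha_\theta|\theta+\Omega t;0\rangle .
\end{equation}
Let $F_t=\langle\Lambda_t|\Phi^t(\rho_0)|\Lambda_t\rangle$. For the uniform superposition $|\alpha\rangle=|+\rangle$ the target is maximally entangled.

I will also use the momentum states $|\tilde p\rangle=d^{-1/2}\sum_je^{ik_pj}|j\rangle$, where $k_p=2\pi p/d$. Up to a phase,
\begin{equation}\label{imprint}
|\alpha\rangle\otimes|\tilde p\rangle=Z^p|\alpha\rangle\boxtimes|\tilde p\rangle .
\end{equation}
The Kraus operators of \cite{Kurzynski} have the form $U\boxtimes B$. They turn $|+\rangle\otimes\sum_p\beta_p|\tilde p\rangle$ into a mixture of the orthogonal states $U^tZ^p|+\rangle\boxtimes|0\rangle$ with weights $|\beta_p|^2$. Thus $E_D=\log d-H(\{|\beta_p|^2\})$. A classical oscillator, i.e., one in a basis state $|\varphi\rangle$, gives a separable state. For a Haar-random oscillator the mean entropy is $\sum_{j=2}^d1/j$ nats \cite{Jones}, so the mean of $E_D$ tends to about $0.61$ ebit.

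{\it Coherences that cannot survive.} The next lemma is a version of a known property of attractive subspaces \cite{Ticozzi,Albert}.

{\it Lemma 2. For every phase-locking channel and every $x\ne0$, $\Phi^t(|\theta';x\rangle\langle\theta;0|)\to0$.}

Write the Kraus operators as $\sum_\theta|\theta+\Omega\rangle\langle\theta|\boxtimes M_k^\theta$. Invariance gives $M_k^\theta|0\rangle=e_k^\theta|0\rangle$ with $\sum_k|e_k^\theta|^2=1$. After $t$ steps the $x$-part of the operator in the lemma is $|y_t\rangle\langle0|$, where $y_0=|x\rangle$ and
\begin{equation}
y_{t+1}=C_ty_t,\qquad C_t=\sum_k\overline{e_k^{\theta+\Omega t}}\,M_k^{\theta'+\Omega t}.
\end{equation}
By the Cauchy--Schwarz inequality, $C_t$ is a contraction. Applied to products of Kraus operators, the same inequality bounds the squared norm of the unlocked part of $y_t$ by the unlocked population of the state evolved from $|\theta';x\rangle$. So this part tends to zero.

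Next, $C_t|0\rangle=\lambda_t|0\rangle$ with $\lambda_t$ periodic. If all $|\lambda_t|=1$, contractivity gives $\langle0|C_t=\lambda_t\langle0|$, so $\langle0|y_t\rangle=0$ at all times. Otherwise the recurrence $\langle0|y_{t+1}\rangle=\lambda_t\langle0|y_t\rangle+o(1)$ forces $\langle0|y_t\rangle\to0$. This proves the lemma.

{\it Theorem 1. Let the initial state be $|+\rangle\otimes|\varphi\rangle$. For every quantization of a locking rule $f$, every asymptotic state obeys $E_F\le\mathcal E(f)\le6K$. For every phase-locking channel,}
\begin{equation}\label{ceiling}
\limsup_{t\to\infty}F_t\le1-\frac2d+\frac2{d^2}.
\end{equation}

The initial state is a uniform superposition of vectors $|\theta;x_\theta\rangle$, where $x_\theta$ runs over $\mathbb Z_d$. Exactly one of them is locked. By Lemma 2 its coherences with the others vanish, so $\limsup F_t\le[1+(d-1)^2]/d^2$, which is (\ref{ceiling}).

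For a quantization, each Kraus operator maps $|\theta;x\rangle$ to a multiple of $|\theta+\Omega;f(x)\rangle$. If $\tau(x_\theta)<\tau(x_{\theta'})$, then at time $\tau(x_\theta)$ the coherence between these two terms has the form covered by Lemma 2. An asymptotic state is therefore a mixture, with weights $|L_j|/d$, of states supported on $|L_j|$ locked basis vectors. Convexity of $E_F$ and Lemma 1 finish the proof.

In physical terms, the ancilla learns the locking time. For the rule of \cite{Kurzynski} with $|\Gamma|=1$ and fixed $K$, the bound (\ref{original}) even tends to zero with $d$, whichever quantization is used.

The bound (\ref{ceiling}) is attained if the coupling is unrestricted. Take the Kraus operator $U\boxtimes|0\rangle\langle0|$ and, for each $\varphi$, the operator $\sum_\theta|\theta+\Omega;0\rangle(\langle\theta|\otimes\langle\varphi|)$, where the sum omits $\theta=\varphi+\Delta^*$. The problem is to come close to this value with a weak coupling.

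\section*{Coherent synchronization model}

Equation (\ref{imprint}) suggests what to do. The momentum of the oscillator should be removed one unit at a time, with each unit cancelling one factor of $Z$. The oscillator should be captured only after it has reached zero momentum. It is then spread uniformly, so the time of capture says almost nothing about $\theta$.

The use of a zero-momentum dark state is borrowed from subrecoil cooling \cite{Aspect} and dissipative state preparation \cite{Diehl}. The difficulty here is that the cooling must avoid the site $x=0$. This leaves a hole at the position of the stimulus, and the ancilla must not locate it.

Let $n=d-1$, and let $\mathcal K$ be the span of $|1\rangle,\dots,|n\rangle$. Close these sites into a ring by the shift $(\hat S\psi)(x)=\psi(x+1)$, with $n+1$ identified with $1$. Write $\hat S=e^{i\hat\kappa}$, and define $A_j=A_j(\hat\kappa)$ through the functions
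\begin{equation}
A_0(k)=\cos^2\frac k2,\quad A_1(k)=\frac{\sin k}{\sqrt2},\quad A_2(k)=\sin^2\frac k2 .
\end{equation}
Each $A_j$ is a combination of $1$, $\hat S$ and $\hat S^\dagger$, and
\begin{equation}\label{overlap}
\sum_jA_j(k)A_j(k')=\cos^2\frac{k-k'}2 .
\end{equation}
For $0<\eta<1$ put $N=1-\eta|1\rangle\langle1|$ on $\mathcal K$. Extend $A_j$ and $N$ by zero to $|0\rangle$, and define
\begin{equation}
\begin{aligned}
B_0&=|0\rangle\langle0|+A_0N,& B_1&=Z^\dagger A_1N,\\
B_3&=\sqrt{\eta(2-\eta)}\,|0\rangle\langle1|,& B_2&=Z^\dagger A_2N .
\end{aligned}
\end{equation}
By (\ref{overlap}), $\sum_jB_j^\dagger B_j=1$. The channel has the four Kraus operators
\begin{equation}\label{channel}
M_j=UZ^{-\chi_j}\boxtimes B_j,
\end{equation}
with $\chi_1=\chi_2=1$ and $\chi_0=\chi_3=0$. I call the outcomes $1$ and $2$ {\it kicks}. The factor $Z^\dagger\boxtimes Z^\dagger$ in a kick acts on the oscillator alone.

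The channel needs a two-qubit ancilla. It commutes with a common shift of both phases, so it needs no external phase reference. It changes $x$ by at most two positions in $\mathbb Z_d$, hence its coupling is $|\Gamma|+2$.

{\it Theorem 2. Let $|\Gamma|+2\le K<d/2$ and $\sqrt{\ln d/d}\le\epsilon\le1/2$, and set $\eta=\epsilon/(d\ln d)$. Then (\ref{channel}) is a phase-locking channel with coupling $K$. For every pure state $|\alpha\rangle$ of the stimulus and every state $\sigma$ of the oscillator, the input $|\alpha\rangle\langle\alpha|\otimes\sigma$ gives
\begin{equation}\label{main}
1-F_t=O(\mu\epsilon)\quad\text{for all }t\ge T,
\end{equation}
where $\mu=d\max_\theta|\alpha_\theta|^2$ and $T=4\epsilon^{-1}d^2\ln d\,\ln(2/\epsilon^2)$. For $\epsilon=\sqrt{\ln d/d}$, every asymptotic state obeys}
\begin{equation}\label{mainE}
E_D\ge H(q)-O\!\left(\mu\,d^{-1/2}\log^{3/2}d\right).
\end{equation}

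For the stimulus $|+\rangle$ one has $\mu=1$ and $H(q)=\log d$. For example, take $\Gamma=1$ and $K=3$. The channel (\ref{channel}) gives $\log d-o(1)$ ebits from every oscillator, whereas no quantized rule can guarantee more than $18$. The proof has six steps.

{\it Locking.} The locked subspace is clearly invariant. The label $x$ evolves under the Kraus operators $B_j$. Suppose that for some input its population in $\mathcal K$ does not tend to zero. Time averaging then gives a nonzero stationary positive operator on $\mathcal K$. Its support $\mathcal V$ is orthogonal to $|1\rangle$, since nothing leaks out. Hence $N=1$ on $\mathcal V$, and $\mathcal V$ is invariant under $A_0$ and $Z^\dagger A_2$.

Let $\psi\in\mathcal V$. Since $\hat S^j+\hat S^{-j}$ is a polynomial in $A_0$, we get $\psi(1+j)+\psi(1-j)=0$ on the ring. So all vectors in $\mathcal V$ are odd about site $1$. In particular, both $A_2\psi$ and $Z^\dagger A_2\psi$ are odd. The eigenvalues of $Z$ are distinct, so $A_2\psi=0$. Then $\psi$ is constant and odd, hence zero, which is a contradiction.

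{\it Reduction to counting.} A record is a sequence of outcomes $j$, and $B_{\rm rec}$ is the corresponding product of the $B_j$. A record of length $t$ with $Q$ kicks applies $U^tZ^{-Q}\boxtimes B_{\rm rec}$, up to a phase. The vectors $Z^j|+\rangle$ are orthonormal. By (\ref{imprint}), the input $|+\rangle\otimes\sum_p\beta_p|\tilde p\rangle$ therefore gives
\begin{equation}\label{count}
F_t=\sum_p|\beta_p|^2P_p(t),\quad P_p(t)=\!\!\sum_{{\rm rec}:\,Q\equiv p}\!\!|\langle0|B_{\rm rec}|\tilde p\rangle|^2,
\end{equation}
where the congruence is mod $d$.

A general stimulus reduces to this case. Fix a pure state of the oscillator. Let $\xi_\theta$ be the vector, indexed by records, of the amplitudes to arrive at $|\theta+\Omega t;0\rangle$ when the stimulus starts in $|\theta\rangle$. Then $\|\xi_\theta\|\le1$ and $F_t=\|\sum_\theta|\alpha_\theta|^2\xi_\theta\|^2$. Let $F_t^+$ be the value for $|+\rangle$, and let $\xi$ be a unit vector along $\sum_\theta\xi_\theta$. The numbers $1-{\rm Re}\langle\xi|\xi_\theta\rangle$ are nonnegative, so
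\begin{equation}
1-\sqrt{F_t}\le\sum_\theta|\alpha_\theta|^2(1-{\rm Re}\langle\xi|\xi_\theta\rangle)\le\mu\Big(1-\sqrt{F_t^+}\Big).
\end{equation}
Mixed $\sigma$ follow by linearity. It is thus enough to prove $P_p(t)\ge1-O(\epsilon)$ for all $0\le p<d$ and $t\ge T$.

{\it Reference records.} Put $c_r=\cos(k_r/2)$, $s_r=\sin(k_r/2)$ and $z=1-\eta/n$. Consider the records which, in time order, read
\begin{equation}
0^{m_p}j_p\,0^{m_{p-1}}j_{p-1}\cdots0^{m_1}j_1\,0^{m_0}3,
\end{equation}
with $m_r\ge0$ and $j_r\in\{1,2\}$. None is a prefix of another, and further zeros do not change the amplitude $\langle0|B_{\rm rec}|\tilde p\rangle$. Assign to them the weights
\begin{equation}
W_{\rm rec}=\sqrt{1-z^2}\,z^{m_0}\prod_{r=1}^pc_r^{2m_r}A_{j_r}(k_r).
\end{equation}
By (\ref{overlap}), $W_{\rm rec}^2$ is a probability distribution. Under it, the length $L$ of a record is a sum of independent geometric variables. Since $\sum_{r=1}^{d-1}s_r^{-2}=(d^2-1)/3$, their means $m$ add up to at most
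\begin{equation}
\frac{d^2}3+\frac n\eta\le\bar m:=\frac{2d^2\ln d}\epsilon .
\end{equation}
A geometric variable of mean $m$ has moment generating function at most $1/(1-\lambda m)$ for $0\le\lambda<1/m$. Choosing $\lambda=1/(2\bar m)$ gives $\Pr(L>t)\le2e^{-t/2\bar m}\le\epsilon^2$ for $t\ge T$.

Define $\mathcal A=\sum W_{\rm rec}\langle0|B_{\rm rec}|\tilde p\rangle$. The squared moduli of the amplitudes sum to at most one. The Cauchy--Schwarz inequality, applied separately to $L\le t$ and $L>t$, gives
\begin{equation}\label{PA}
\sqrt{P_p(t)}\ge{\rm Re}\,\mathcal A-\epsilon .
\end{equation}
Let $y_p$ be the projection of $|\tilde p\rangle$ onto $\mathcal K$. Summing the geometric series, one finds
\begin{equation}
\mathcal A=\langle v|y_0\rangle,\qquad y_{r-1}=Z^\dagger H_ry_r,
\end{equation}
where
\begin{align}
H_r&=J_rN(1-c_r^2A_0N)^{-1},\\
J_r&=A_1(k_r)A_1+A_2(k_r)A_2,\\
\langle v|&=\sqrt{(1-z^2)\eta(2-\eta)}\,\langle1|(1-zA_0N)^{-1}.
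\end{align}
Each of $H_r$ and $\langle v|$ is a sum over mutually exclusive records with normalized weights. The Cauchy--Schwarz inequality thus gives $\|H_r\|\le1$ and $\|v\|\le1$.

{\it Effect of the capture.} For $0\le c<1$ and $R=(1-cA_0)^{-1}$, the Sherman--Morrison formula gives
\begin{equation}\label{SM}
N(1-cA_0N)^{-1}=R-\frac{\eta R|1\rangle\langle1|R}{1-\eta+\eta\langle1|R|1\rangle}.
\end{equation}
The denominator is at least one. With $R_r=(1-c_r^2A_0)^{-1}$ and $h_r=J_rR_r$, it follows that
\begin{equation}
\|H_r-h_r\|\le\eta\,\|h_r|1\rangle\|\,\|R_r|1\rangle\| .
\end{equation}

The vector $|1\rangle$ has weight $1/n$ on each eigenvalue $\kappa=2\pi m/n$, $-n/2<m\le n/2$. Put $s=|\sin(\kappa/2)|$. On the corresponding eigenvector $R_r\le\max(s,s_r)^{-2}$ and $|J_r|\le3ss_r$, so $|h_r|\le3s_r/\max(s,s_r)$. From $s\ge2|m|/n$ and $s_r\ge2/d$ one gets
\begin{equation}
\frac1n\sum_m\max(s,s_r)^{-a}=O(s_r^{1-a}),\qquad a=2,4.
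\end{equation}
Therefore $\|h_r|1\rangle\|=O(s_r^{1/2})$, $\|R_r|1\rangle\|=O(s_r^{-3/2})$, and
\begin{equation}\label{pert}
\|H_r-h_r\|=O(\eta/s_r).
\end{equation}

Next, let $u$ be the uniform unit vector in $\mathcal K$, and use (\ref{SM}) with $c=z$. The term $m=0$ contributes $1/\eta$ to $\langle1|R|1\rangle$. The other terms contribute at most $n^{-1}\sum_{m\ne0}s^{-2}\le n/3$. Since $\langle1|N=(1-\eta)\langle1|$ and $Ru=u/(1-z)$,
\begin{equation}\label{vu}
\begin{aligned}
\langle v|u\rangle&=\frac{\sqrt{(1+z)(2-\eta)}}{1-\eta+\eta\langle1|R|1\rangle}\\
&\ge\frac{2-\eta}{2-\eta+\eta n/3}\ge1-\frac{\eta n}3 .
\end{aligned}
\end{equation}

{\it Effect of the hole.} Put $D_r=\hat S-e^{ik_r}$. By (\ref{overlap}),
\begin{equation}\label{gap}
1-h_r=\tfrac14D_r^\dagger D_rR_r,\qquad0\le R_r\le s_r^{-2},
\end{equation}
where all the factors are functions of $\hat S$. The wave $e^{ik_rx}$ is not annihilated by $D_r$, because its phase slips across the hole. I spread this slip over $w=\lceil\sqrt{d\ln d}\,\rceil$ sites. The assumptions imply $w\le n-2$.

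Let $g(x)=\sin^2[\pi(x-n+w)/2w]$ for $n-w\le x\le n$, with $g=0$ to the left and $g=1$ to the right. For $1\le x\le n$ define
\begin{equation}\label{trial}
\psi_r(x)=d^{-1/2}e^{ik_rx}\left[1+(e^{ik_r}-1)g(x)\right].
\end{equation}
The bracket has modulus at most one, so $\|\psi_r\|\le1$. At $x=n+1$ and $x=n+2$ the same formula returns $\psi_r(1)$ and $\psi_r(2)$. Hence, for $a=1,2$,
\begin{equation}
|(D_r^a\psi_r)(x)|=2s_rd^{-1/2}|\nabla^ag(x)|,
\end{equation}
where $\nabla$ is the forward difference. The function $\nabla^ag$ is $O(w^{-a})$ and is nonzero on at most $w+2$ sites. Now (\ref{pert}) and (\ref{gap}) give
\begin{align}
\zeta_r&:=\|(1-h_r)\psi_r\|=O\!\left(s_r^{-1}w^{-3/2}d^{-1/2}\right),\label{zeta}\\
\gamma_r&:=\langle\psi_r|1-h_r|\psi_r\rangle+\|H_r-h_r\|\nonumber\\
&\phantom{:}=O\!\left(\frac1{wd}+\frac\eta{s_r}\right).\label{gamma}
\end{align}
Directly from (\ref{trial}),
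\begin{equation}\label{step}
\|Z^\dagger\psi_r-\psi_{r-1}\|\le\frac{2\pi}d\sqrt{\frac wd}.
\end{equation}

{\it Adding the errors.} For $\|y\|\le1$ define
\begin{equation}
\delta(y,\psi)^2=\|y-\psi\|^2+1-\|y\|^2 .
\end{equation}
Thus $\delta$ is the distance between $\psi\oplus0$ and the unit vector $y\oplus\sqrt{1-\|y\|^2}$. It is unitarily invariant and obeys the triangle inequality in $\psi$. Put $\delta_r=\delta(y_r,\psi_r)$. Then $\delta_p^2\le(4w+1)/d$, and
\begin{equation}
\begin{aligned}
\delta(H_ry_r,\psi_r)^2&=\delta_r^2+2\,{\rm Re}\langle\psi_r|1-H_r|y_r\rangle\\
&\le(\delta_r+\zeta_r)^2+2\gamma_r .
\end{aligned}
\end{equation}
The inequality comes from writing $1-H_r=(1-h_r)+(h_r-H_r)$, and $y_r=\psi_r+(y_r-\psi_r)$ in the first part. Together with (\ref{step}), induction and Minkowski's inequality give
\begin{equation}
\delta_0\le\delta_p+2\pi\sqrt{\frac wd}+\sum_{r=1}^p\zeta_r+\Big(2\sum_{r=1}^p\gamma_r\Big)^{1/2}.
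\end{equation}
Insert (\ref{zeta}) and (\ref{gamma}), and use $\sum_{r=1}^{d-1}s_r^{-1}=O(d\ln d)$ and $\|\psi_0-u\|\le1/d$. The result is
\begin{equation}
\delta(y_0,u)^2=O\!\left(\frac wd+\frac{d\ln^2d}{w^3}+\frac1w+\eta d\ln d\right)=O(\epsilon).
\end{equation}
By (\ref{vu}), $\delta(v,u)^2=O(\epsilon)$ as well. Complete $v$ and $y_0$ to unit vectors along two orthogonal extra directions. The triangle inequality gives
\begin{equation}
2-2\,{\rm Re}\,\mathcal A\le[\delta(v,u)+\delta(y_0,u)]^2=O(\epsilon).
\end{equation}
With (\ref{PA}), this proves $P_p(t)\ge1-O(\epsilon)$ and hence (\ref{main}).

Finally, an asymptotic state lives in a $d$-dimensional subspace and has weight $1-O(\mu\epsilon)$ on one pure state. As $\mu\epsilon\ge1/d$, its entropy is $O(\mu\epsilon\log d)$. Equation (\ref{ED}) gives (\ref{mainE}) and completes the proof.

\subsection*{Synchronization in a range of detunings}

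The channel (\ref{channel}) compensates one given detuning. A synchronizing interaction should also work when the rhythm of the stimulus changes \cite{Pikovsky}. This can be achieved at a cost that does not grow with $d$.

{\it Theorem 3. Fix an odd $b$, let $d$ be a large multiple of $b$, and put $K=(5b-1)/2$. There is an interaction, independent of $\Omega$ and $\omega$, with the following property. Followed by the free rotations, it forms a phase-locking channel with coupling $K$ for every $|\Gamma|\le(b-1)/2$. For the stimulus $|+\rangle$ and any state of the oscillator, every asymptotic state obeys}
\begin{equation}
E_D\ge\log(d/b)-o(1)\quad\text{as }d\to\infty .
\end{equation}

To prove it, put $d'=d/b$ and write $\varphi-\theta=b\bar x+\nu$, with $\bar x\in\mathbb Z_{d'}$ and $|\nu|\le(b-1)/2$. Build the $B_j$ in dimension $d'$, with $\epsilon=\sqrt{\ln d'/d'}$. In the labels $(\theta,\bar x,\nu)$, the interaction has the Kraus operators
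\begin{equation}
V_{j,\nu}=Z^{-\chi_j}\boxtimes B_j\boxtimes|0\rangle\langle\nu| ,
\end{equation}
where $Z$ is still $d$-dimensional. They move the oscillator by at most $2b+(b-1)/2=K$ positions.

The free rotations change $\nu=0$ into $\nu=-\Gamma$ and leave $\bar x$ unchanged. Hence $\nu$ is fixed after the first step, and $\bar x$ follows the dynamics of Theorem 2. The system locks with $\Delta^*=\Gamma$.

The state $|+\rangle\otimes|\tilde p\rangle$ is a product of $Z^p|+\rangle$, the momentum state $p$ mod $d'$ of $\bar x$, and a unit vector in $\nu$. Let $\Pi_t$ project onto the $b$ locked states whose $\theta$-parts are $U^tZ^{jd'}|+\rangle$, $0\le j<b$. As in (\ref{count}), the expectation of $\Pi_t$ is
\begin{equation}
\sum_p|\beta_p|^2P_{p\bmod d'}(t),
\end{equation}
with $P$ evaluated in dimension $d'$. At long times this is $1-O(\epsilon)$. So an asymptotic state has entropy at most $\log b+O(\epsilon\log d)$, and (\ref{ED}) proves the theorem.

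\section*{Concluding remarks}

I compared two ways of locking a qudit to a superposed stimulus. A quantized deterministic rule reveals its locking time to the ancilla, which limits the worst-case entanglement to $6K$ ebits. A coherent channel with bounded coupling can instead remove the momentum of the oscillator and reach $\log d-o(1)$ ebits. The gap between the two is unbounded, and it persists when one interaction must serve a fixed range of detunings.

The coherent channel is slower. The time $T$ is $O(d^2\log d)$ at fixed accuracy and $O(d^{5/2}\log^{3/2}d)$ at the best accuracy, whereas a deterministic rule locks in fewer than $d$ steps. I have not shown that this slowdown is necessary. Two further questions remain open. The best worst-case infidelity at bounded coupling lies between $2/d-2/d^2$ and $O(\sqrt{\ln d/d})$, and I do not know its exact order. I also do not know whether the loss of $\log b$ ebits is an unavoidable price of an entrainment range.

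\begin{thebibliography}{99}

\bibitem{Pikovsky} A. Pikovsky, M. Rosenblum, and J. Kurths, {\it Synchronization: A Universal Concept in Nonlinear Sciences} (Cambridge University Press, 2001).

\bibitem{Review} P. Solanki {\it et al.}, {\it Quantum synchronization}, arXiv:2607.19328.

\bibitem{Lee} T. E. Lee, C.-K. Chan, and S. Wang, Phys. Rev. E {\bf 89}, 022913 (2014).

\bibitem{Roulet} A. Roulet and C. Bruder, Phys. Rev. Lett. {\bf 121}, 063601 (2018).

\bibitem{Kurzynski} P. Kurzy\'nski, {\it Synchronizing the simplest classical system and then quantizing it}, arXiv:2003.01458.

\bibitem{Sterba} D. \v{S}t\v{e}rba, J. Novotn\'y, and I. Jex, {\it Asymptotic phase-locking and synchronization in two-qubit systems}, arXiv:2210.07320.

\bibitem{Cakmak} B. \c{C}akmak, K. S\"umer, S. Campbell, and G. Karpat, {\it Synchronization in a dissipative quantum many-body system}, arXiv:2604.18707.

\bibitem{Stempin} J. Stempin {\it et al.}, {\it Unitary realizations of synchronizing automata in quantum systems}, arXiv:2604.20432.

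\bibitem{Streltsov} A. Streltsov, U. Singh, H. S. Dhar, M. N. Bera, and G. Adesso, Phys. Rev. Lett. {\bf 115}, 020403 (2015).

\bibitem{Dengis} J. Dengis, R. K\"onig, and F. Pastawski, {\it An optimal dissipative encoder for the toric code}, arXiv:1310.1036.

\bibitem{Baggio} G. Baggio, F. Ticozzi, P. D. Johnson, and L. Viola, {\it Dissipative encoding of quantum information}, arXiv:2102.04531.

\bibitem{Eppstein} D. Eppstein, M. T. Goodrich, and S. Liu, {\it Bandwidth vs BFS width in matrix reordering, graph reconstruction, and graph drawing}, arXiv:2505.10789.

\bibitem{Bender} M. A. Bender and M. Farach-Colton, Theor. Comput. Sci. {\bf 321}, 5 (2004).

\bibitem{Korzekwa} K. Korzekwa, S. Czach\'orski, Z. Pucha{\l}a, and K. \.Zyczkowski, New J. Phys. {\bf 20}, 043028 (2018).

\bibitem{Rains} E. M. Rains, IEEE Trans. Inf. Theory {\bf 47}, 2921 (2001).

\bibitem{Devetak} I. Devetak and A. Winter, Proc. R. Soc. A {\bf 461}, 207 (2005).

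\bibitem{Jones} K. R. W. Jones, J. Phys. A {\bf 23}, L1247 (1990).

\bibitem{Ticozzi} F. Ticozzi and L. Viola, {\it Quantum Markovian subsystems: invariance, attractivity, and control}, arXiv:0705.1372.

\bibitem{Albert} V. V. Albert, B. Bradlyn, M. Fraas, and L. Jiang, Phys. Rev. X {\bf 6}, 041031 (2016).

\bibitem{Aspect} A. Aspect, E. Arimondo, R. Kaiser, N. Vansteenkiste, and C. Cohen-Tannoudji, Phys. Rev. Lett. {\bf 61}, 826 (1988).

\bibitem{Diehl} S. Diehl, A. Micheli, A. Kantian, B. Kraus, H. P. B\"uchler, and P. Zoller, Nat. Phys. {\bf 4}, 878 (2008).

\end{thebibliography}

\end{document}
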